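\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{algorithm}[thm]{Algorithm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Canonical toric Fano threefolds revisited]{A shorter route to the canonical toric Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J45; Secondary 14M25, 52B20}
\keywords{Toric Fano threefold, canonical singularities, minimal lattice polytope}

\begin{abstract}
We simplify the argument behind Kasprzyk's classification of the $674{,}688$ toric Fano threefolds with canonical singularities. The minimal polytopes are found by hand, and the growing algorithm needs no table of weights. There turn out to be $28$ minimal polytopes, not $26$, and we prove that the omission concerns exactly three varieties. The final count remains a machine computation, which we quote and have not repeated.
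\end{abstract}
\maketitle

\section{Introduction}
A toric variety is \emph{Fano} if it is projective and its anticanonical divisor is $\Q$-Cartier and ample. Those with at worst canonical singularities correspond to the lattice polytopes with exactly one interior lattice point. In dimension three the $18$ smooth examples were found in~\cite{Bat81,WW82}, the $4{,}319$ Gorenstein ones in~\cite{KS98}, and the $634$ terminal ones in~\cite{Kas06}. Kasprzyk~\cite{Kas10} obtained the whole list, which has $674{,}688$ entries.

His method, which he attributes to A.~and L.~Borisov, is to determine the polytopes that are minimal under inclusion and then have a computer enlarge them. The first step uses a decomposition theorem, a case analysis of weights, six lemmas in coordinates, and the computer-assisted classification of terminal tetrahedra in~\cite{Kas06}. The second uses the $104$ weights of the $225$ Fano tetrahedra. Later enumerations recover parts of the list: the polytopes with few lattice points~\cite{BS18}, those of small volume~\cite{Bal18}, and the tetrahedra~\cite{Bal18,Ghi26}. We know of no other derivation of the whole.

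We keep the two steps and simplify both. A minimal polytope either has a planar section containing a Fano polygon, or is a tetrahedron with at most six lattice points. One lemma on pyramids then deals with every non-terminal case, and the terminal tetrahedra reduce to the inequality $\frac12<\frac1r+\frac1s<1$. In the second step a box given by Minkowski's theorem replaces the table of weights. Apart from elementary convexity, these arguments use only Minkowski's theorem and White's theorem on empty tetrahedra.

The proof also reveals an error in~\cite[Theorem~4.1 and Table~2]{Kas10}. One of the sixteen tetrahedra listed there is not minimal, and three minimal tetrahedra are absent. The correct number of minimal polytopes is $28$ (Theorem~\ref{thm:minimal}). We prove that these three tetrahedra are the only polytopes which cannot be grown from the printed list (Proposition~\ref{prop:three}).

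This paper does not remove the computer from the last step, and no program was run for it. We prove by hand that Algorithm~\ref{alg} produces the classification. The \emph{numbers} in Theorem~\ref{thm:main} are taken from Kasprzyk's run, and for the presence of the three tetrahedra in his database we rely on a comparison made by Blanco and Santos. These two inputs are stated as (C1) and (C2) in Section~\ref{sec:class}, and are used only for that theorem.

\section{Fano Polytopes}
Let $N\cong\Z^n$ be a lattice, $M$ its dual, and $N_\R:=N\otimes\R$.

\begin{defn}
A lattice polytope in $N_\R$ is \emph{Fano} if the origin is the only lattice point in its relative interior. A Fano polytope is \emph{terminal} if all its non-zero lattice points are vertices, and \emph{minimal} if it contains no other Fano polytope of the same dimension.
\end{defn}

Taking cones over faces identifies Fano $n$-topes up to $GL(n,\Z)$ with canonical toric Fano $n$-folds up to isomorphism; see~\cite{Ful93,Rei83}. The variety is terminal, Gorenstein or $\Q$-factorial exactly when the polytope is terminal, reflexive or simplicial, respectively. In the last case the Picard number is the number of vertices minus $n$. The variety is smooth exactly when the vertices of each facet form a basis of $N$.

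The \emph{weights} of a Fano simplex with vertices $v_i$ are the coprime positive integers $\lambda_i$ with $\sum\lambda_iv_i=0$. Its \emph{index} is that of the sublattice generated by the $v_i$. A lattice simplex is \emph{empty} if its only lattice points are its vertices.

We use three elementary facts without comment. Empty triangles are unimodular. The non-zero lattice points of a Fano $n$-tope $P$ are primitive. Finally, if $S\subset P\cap N$ positively spans a linear subspace then $\conv S$ is Fano; so if $P$ is minimal and $S$ positively spans $N_\R$, then $P=\conv S$.

\begin{thm}[White~\cite{Whi64}]\label{thm:white}
For every empty lattice tetrahedron in $\Z^3$ there is an integral affine function which equals $0$ at two of the vertices and $1$ at the other two.
\end{thm}

The next lemma is all that is needed for growing. The use of Minkowski's theorem in this setting goes back at least to Hensley~\cite{Hen83}.

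\begin{lem}\label{lem:box}
Let $Q\subset\R^3$ be a Fano $3$-tope, and choose $c_i>0$ with $\pm e_i\in c_iQ$. Every Fano polytope $P\supset Q$ lies in the box
\[
\Pi(Q):=\{v:\ |v_1|\le6c_2c_3,\ |v_2|\le6c_1c_3,\ |v_3|\le6c_1c_2\}.
\]
\end{lem}
\begin{proof}
Let $v\in P$ with $v_1\ne0$. An interior point of the octahedron $\conv\{\pm v,\pm e_2/c_2,\pm e_3/c_3\}$ is, up to sign, of the form $\alpha v+\beta e_2/c_2+\gamma e_3/c_3$ with $\alpha\ge0$ and $\alpha+|\beta|+|\gamma|<1$. Such a point is interior to $P$. Hence the octahedron has no non-zero interior lattice point, and by Minkowski's theorem its volume $4|v_1|/(3c_2c_3)$ is at most $8$. The other coordinates are treated in the same way.
\end{proof}

\section{Splitting of Minimal Fano Polytopes}
Call a minimal Fano $n$-tope \emph{split} if it contains a Fano $(n-1)$-tope.

\begin{prop}\label{prop:split}
Let $P$ be a minimal Fano $n$-tope, where $n=2$ or $3$.
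\begin{enumerate}
\item[(i)] Suppose that $P$ contains a Fano polytope $B$ spanning a hyperplane $H$. Then $P$ has exactly one lattice point on each side of $H$, say $x$ and $y$, and $P=\conv(B\cup\{x,y\})$. If some plane through $x$ and $y$ contains two lattice points of $P\cap H$, then $x+y\in H$.
\item[(ii)] If $P$ is not split then it is a simplex. Either it is terminal, or $n=3$ and its only lattice point besides $0$ and the vertices is the negative of a vertex.
\end{enumerate}
\end{prop}
\begin{proof}
(i) For any lattice points $x,y\in P$ on opposite sides of $H$, minimality gives $P=\conv(B\cup\{x,y\})$. So $x$ and $y$ are the unique points of $P$ furthest from $H$ on their respective sides. For the last claim choose the two lattice points $z,z'$ to be adjacent on their line. The triangles $zz'x$ and $zz'y$ are coplanar and empty, so they have equal area. Thus the midpoint of $[x,y]$ is on the line $zz'$.

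(ii) Let $v\in P$ be a non-zero lattice point, and write $-v$ as a positive combination of $r$ linearly independent vertices. Together with $v$ these span a Fano $r$-simplex, so $r\ne n-1$. If $r=n$ then $P$ is this simplex and $v$ is a vertex. Otherwise $n=3$, $r=1$, and $-v$ is a vertex. There is at most one pair $\pm v$ of non-zero lattice points in $P$, since two pairs would span a Fano polygon. In particular some vertex has $r=n$, and the claim follows.
\end{proof}

Define polygons in $\R^2$ by
\[
T_0:=\conv\{\pm e_1,\pm e_2\},\qquad T_i:=\conv\{e_1,e_2,-e_1-ie_2\}\quad(i=1,2).
\]

\begin{cor}\label{cor:polygons}
The minimal Fano polygons are $T_0$, $T_1$ and $T_2$.
\end{cor}
\begin{proof}
A terminal triangle is a union of three unimodular triangles at the origin, so it is $T_1$. A split polygon is $\conv\{\pm c,x,y\}$, where $x,c$ is a basis and $(x+y)/2\in[-c,c]$. Changing the sign of $c$ if necessary, $x+y=-jc$ with $j\in\{0,1,2\}$. The values $0$ and $2$ give $T_0$ and $T_2$, whilst for $j=1$ the triangle $\conv\{x,y,c\}$ contradicts minimality. Conversely, each $T_i$ is visibly minimal.
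\end{proof}

The conclusion of the next lemma is known from the classifications in~\cite{Kar07,BS16} and~\cite[\S2]{BS18}. We derive it from the way the translates of $T_i$ cover the plane; compare the covering radii in~\cite{CSS19}.

\begin{lem}\label{lem:pyramid}
Let $B\in\{T_0,T_1,T_2\}$ lie in $\R^2\times\{0\}$, and let $x=(p,q)\in\Z^2\times\Z_{>0}$. The pyramid $\conv(B\cup\{x\})$ has no lattice points outside $B\cup\{x\}$ if and only if one of the following holds:
\begin{enumerate}
\item $q=1$;
\item $q=2$, $B\ne T_1$, and $p\equiv(1,1)\pmod2$;
\item $q=3$, $B=T_1$, and $p\equiv\pm(1,2)\pmod3$.
\end{enumerate}
In these cases every lattice point of $B^\circ+\R x$ lies in $\Z x$.
\end{lem}
\begin{proof}
In coordinates $(s,t)$ the polygon $B$ is given by inequalities $\ell\le1$, where $\ell$ runs over
\[
T_0:\ \pm s\pm t;\qquad T_1:\ s+t,\ s-2t,\ t-2s;\qquad T_2:\ s+t,\ s-t,\ t-3s.
\]
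Call a point a \emph{hole} if it is congruent modulo $\Z^2$ to $(\frac12,\frac12)$ when $B\ne T_1$, or to $\pm(\frac13,\frac23)$ when $B=T_1$. Every $\ell$ is integral at a hole and some $\ell$ is positive there, so no hole lies in $B^\circ$.

Every other point has a $\Z^2$-translate in $B^\circ$. For $T_0$, arrange that $|s|,|t|\le\frac12$. The interior of $T_2$ is $2|s|-1<s-t<1$, so arrange that $|s|\le\frac12$ and $0\le s-t<1$. For $T_1$ we may assume by symmetry that $0\le t\le s<1$. The points $(s,t)$, $(s-1,t)$ and $(s-1,t-1)$ are interior when $s+t<1$, $2s-t>1$ and $s<2t$, respectively. If all three conditions fail then $1\ge2s-t=(s+t)+(s-2t)\ge1$, whence $(s,t)=(\frac23,\frac13)$.

Suppose that $q\ge2$ and that the pyramid has no further lattice points. If $p/q$ is not a hole, choose $z\in\Z^2$ with $z-p/q\in B^\circ$. Each integer $\ell(qz-p)$ is less than $q$, so $z-p/q\in(1-1/q)B$. This puts $(z,1)$ in the pyramid, a contradiction. Thus $p/q$ is a hole, and since $x$ is primitive we have (2) or (3).

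Conversely, assume (1), (2) or (3), and let $(z,h)$ be a lattice point of $B^\circ+\R x$. Then $z-hp/q\in B^\circ$ is either a hole or a lattice point, so it is zero. The pyramid minus its base lies in $B^\circ+\R x$, which completes the proof.
\end{proof}

A shear fixing $\R^2\times\{0\}$ reduces $p$ modulo $q$. After exchanging $e_1$ and $e_2$ in case (3) if necessary, we may therefore take
\begin{equation}\label{eq:apex}
x=(0,0,1),\quad(1,1,2),\quad\text{or}\quad(1,2,3).
\end{equation}

\section{Minimal Fano Polytopes in Dimension Three}
This section proves the following.

\begin{thm}\label{thm:minimal}
Up to $GL(3,\Z)$ there are $28$ minimal Fano $3$-topes: the eighteen tetrahedra of Table~\ref{tab:tet} and the ten polytopes of Table~\ref{tab:other}.
\end{thm}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|l|}
\hline
Name&Weights&Index&Vertices\\\hline
&$(1,a,b,c)$&1&$e_1,\ e_2,\ e_3,\ (-a,-b,-c)$\\
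&$(2,3,5,7)$&1&$e_1,\ e_2,\ (-1,-2,3),\ (-1,-1,-2)$\\
&$(3,4,5,7)$&1&$e_1,\ e_2,\ (1,-1,4),\ (-2,-1,-3)$\\
&$(1,1,1,1)$&2&$e_1,\ (-1,-2,0),\ e_3,\ (0,2,-1)$\\
&$(1,1,1,1)$&5&$e_1,\ e_2,\ (1,2,5),\ (-2,-3,-5)$\\\hline
$E_1$&$(1,1,1,3)$&3&$(0,-2,-3),\ (-1,-1,-3),\ (-2,-3,-3),\ (1,2,3)$\\
$E_2$&$(1,1,1,1)$&4&$e_1,\ (-1,-2,0),\ (1,1,2),\ (-1,1,-2)$\\
$E_3$&$(1,1,2,4)$&2&$e_1,\ e_2,\ (1,1,2),\ (-3,-5,-2)$\\\hline
\end{tabular}
\medskip
\caption{The minimal tetrahedra. The first row stands for eleven of them: $(a,b,c)=(1,1,1)$, $(1,1,2)$, $(1,1,3)$, $(1,2,2)$, $(1,2,3)$, $(1,2,4)$, $(1,3,4)$, $(1,3,5)$, $(1,4,6)$, $(2,3,5)$, $(3,4,5)$.}
\label{tab:tet}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$B$&$x$&$x+y$&$B$&$x$&$x+y$\\\hline
$T_0,T_1,T_2$&$(0,0,1)$&$0$&$T_1,T_2$&$(0,0,1)$&$-e_2$\\
$T_0,T_2$&$(1,1,2)$&$0$&$T_2$&$(0,0,1)$&$-2e_2$\\
$T_1$&$(1,2,3)$&$0$&$T_2$&$(1,1,2)$&$-2e_2$\\\hline
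\end{tabular}
\medskip
\caption{The other minimal polytopes, written as $\conv(B\cup\{x,y\})$.}
\label{tab:other}
\end{table}

We start with the terminal tetrahedra, which are automatically minimal. Their classification is in~\cite{BB92,Kas06,Rez06}, and the last two papers also start from the four empty tetrahedra at the origin. Working in the class group lets us find the weights and the lattice together.

\begin{prop}\label{prop:terminal}
There are eight terminal Fano tetrahedra. One has weights $(1,1,1,1)$ and index $5$. The others have index $1$ and weights $(1,1,1,1)$, $(1,1,1,2)$, $(1,1,2,3)$, $(1,2,3,5)$, $(1,3,4,5)$, $(2,3,5,7)$, $(3,4,5,7)$.
\end{prop}
\begin{proof}
Let $\conv\{v_0,\dots,v_3\}$ be a lattice tetrahedron with the origin in its interior and with weights $\lambda_i$. Embed $M$ in $\Z^4$ by $u\mapsto(u(v_i))_i$. Put $K:=\Z^4/M$, and let $w_0,\dots,w_3\in K$ be the images of the standard basis. These data determine the tetrahedron. The degree map $K\to\Z$, $w_i\mapsto\lambda_i$, is onto, and its kernel is finite of order equal to the index.

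We claim that the tetrahedron is Fano and terminal if and only if:
\begin{enumerate}
\item[(A)] any two of the $w_i$ generate $K$;
\item[(B)] for each $l$, the sum of some two of the other three $w_i$ lies in $\Z w_l$.
\end{enumerate}
Indeed, (A) says that $M$ maps onto every pair of coordinates, that is, every triangle $0v_iv_j$ is empty. Condition (B) says that some $u\in M$ takes the values $1,1,0$ on the three vertices other than $v_l$. Both are necessary, the second by Theorem~\ref{thm:white}. They are sufficient because (B) confines the lattice points of each of the four tetrahedra at the origin to two of its edges, which are empty by (A).

By (A) the weights are pairwise coprime. There are two cases.

\smallskip\noindent\underline{All weights equal $1$.}
The relations in (B) read $w_i+w_j=2w_l$. By (A) the four elements are therefore $w-\tau,\ w,\ w+\tau,\ w+j\tau$, where $K=\Z w\oplus\langle\tau\rangle$ and $\tau$ has finite order $k$. Suppose that $k>1$. By (A) the numbers $-1,0,1,j$ are distinct modulo each prime factor of $k$, so $k$ is prime to $6$. Condition (B) for $w+\tau$ now gives $j\equiv2$ or $3\pmod k$, and for $w-\tau$ it gives $j\equiv-2$ or $-3$. Hence $k=5$ and, after changing the sign of $\tau$ if necessary, $j\equiv2$.

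\smallskip\noindent\underline{The largest weight occurs once.}
Comparing degrees in (B), the corresponding element is the sum of two others. Write the four elements as $\alpha,\beta,\gamma,\alpha+\beta$, of degrees $a,b,c,a+b$, with $a\ge b$ and $c<a+b$. Modulo $\alpha$, condition (B) gives $\beta+\gamma\equiv0$ or $2\beta\equiv0$. Each of $\beta$ and $\gamma$ generates $K/\Z\alpha$, so the second congruence implies the first. The same holds with $\alpha$ and $\beta$ exchanged. Thus
\[
\alpha+\beta+\gamma=r\alpha=s\beta
\]
for positive integers $r\le s$.

If a prime $p$ divided the index, then any two of the $w_i$ would be a basis of $K/pK\cong(\Z/p)^2$. Then $r\alpha=s\beta$ would give $p\mid r$, making $\gamma$ and $\alpha+\beta$ dependent. So $K=\Z$.

Now $(a,b,c)$ is proportional to $(\frac1r,\frac1s,1-\frac1r-\frac1s)$, and $0<c<a+b$ becomes
\[
\tfrac12<\tfrac1r+\tfrac1s<1.
\]
By (B), $c$ divides $2a+b$ or $a+2b$; the alternative $c\mid a+b$ forces $c=1$ and is included. If $r=3$ then $s=3,4,5$, giving $(a,b,c)=(1,1,1)$, $(4,3,5)$, $(5,3,7)$, and the last fails this test. If $r=2$ then $(a,b,c)$ is proportional to $(s,2,s-2)$, and the test reads $(s-2)\mid6$. This gives $(3,2,1)$, $(2,1,1)$, $(5,2,3)$ and $(4,1,3)$.

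All eight solutions satisfy (A) and (B).
\end{proof}

\begin{lem}\label{lem:six}
Exactly two minimal Fano $3$-topes are neither split nor terminal. They are tetrahedra with weights $(1,1,1,3)$, of index $1$ and $3$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:split}(ii), such a polytope $P$ is a tetrahedron with one extra lattice point $-d$, where $d$ is a vertex. This point is interior to the opposite facet. That facet has four lattice points, so it is a copy of $T_1$. Hence $P+d=\conv(T_1\cup\{2d\})$, and Lemma~\ref{lem:pyramid} lets us take $d=(0,0,1)$ or $(1,2,3)$.

Conversely, by the last assertion of that lemma both tetrahedra have just these six lattice points. Projecting along $d$ shows that a subset positively spanning a subspace other than $0$ or $\R d$ must contain the three vertices of the facet. It must then contain $d$ too. So both are minimal and not split.
\end{proof}

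\begin{prop}\label{prop:splitlist}
There are eighteen split minimal Fano $3$-topes. They are the ten in Table~\ref{tab:other} and the following tetrahedra of Table~\ref{tab:tet}: weights $(1,1,1,1)$ with index $2$ or $4$; weights $(1,1,2,4)$ with index $1$ or $2$; and weights $(1,1,2,2)$, $(1,1,3,4)$, $(1,1,3,5)$, $(1,1,4,6)$ with index $1$.
\end{prop}
\begin{proof}
Write $P=\conv(B\cup\{x,y\})$ as in Proposition~\ref{prop:split}(i), with $B$ minimal and $H=\R^2\times\{0\}$. Let $q>0$ be the height of $x$, and let $[x,y]$ meet $H$ at $m$. Then $C:=P\cap H=\conv(B\cup\{m\})$. In each case below we shall have $x+y=2m$. Applying Lemma~\ref{lem:pyramid} to both $x$ and $y$ then shows:
\begin{equation}\label{eq:test}
\begin{aligned}
&\text{if $T_2\subset C$ and $q>1$, then $q=2$ and $x+y\in2N$;}\\
&\text{if $T_1\subset C$ and $q>1$, then $3$ divides the coordinate sum of $x+y$.}
\end{aligned}
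\end{equation}

\smallskip\noindent\underline{(a) $m=0$.}
Then $y=-x$, and Lemma~\ref{lem:pyramid} with~\eqref{eq:apex} gives the left half of Table~\ref{tab:other}. From now on assume that no choice of $B$ leads to this case.

\smallskip\noindent\underline{(b) $-m$ is a positive multiple of a lattice point $c\ne0$ of $P$.}
Then $c\in B$, and $\conv\{x,y,c\}$ is a Fano triangle. Its plane contains $0$ and $c$, so $x+y=2m=-jc$ for a positive integer $j$. Since $-c$ is not interior, $j\le2$. A pair of opposite lattice points of $B$ other than $\pm c$ would lie off this plane and put us in case (a). Thus $B\ne T_0$, and up to symmetry two possibilities remain.

The first is $B=T_i$ with $i\in\{1,2\}$ and $c=e_2$. By~\eqref{eq:test}, either $q=1$ or $q=i=j=2$. When $q=1$, exchanging $e_1$ and $e_3$ exchanges $i$ and $j$. We obtain the right half of Table~\ref{tab:other}.

The second is $B=T_2$ and $c=-e_2$. Then $e_1,-e_1-2e_2,x,y$ positively span $N_\R$, so they are the vertices of $P$. As $e_2\in P$ we have $m=e_2$. The heights $q=1,2$ give the two tetrahedra with weights $(1,1,1,1)$.

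\smallskip\noindent\underline{(c) Neither (a) nor (b) holds.}
Now $-m$ is interior to the cone over two consecutive boundary lattice points of the Fano polygon $\conv(C\cap N)$. They form a basis of $N\cap H$, which we take as our new $e_1,e_2$. By minimality $P=\conv\{e_1,e_2,x,y\}$, so $C=\conv\{e_1,e_2,m\}$. Write $2m=-ae_1-be_2$, ordering the basis so that $0<a\le b$.

The polygon $B$ has a vertex $z$ with negative first coordinate. It lies on the boundary of $C$, hence on a segment $[e_i,m]$. The plane through $x,y,e_i$ thus contains two lattice points of $C$. So $x+y=2m$, and $a,b$ are integers. The existence of $z$ also shows that $a\ge2$, and that if $a=2$ then $m=z$ and $b$ is even. We have
\[
-e_2=\frac{x+y+ae_1}{b},\qquad -e_1-e_2=\frac{x+y+(b-a)e_2}{a}.
\]
Neither point is interior, so in each expression the coefficients sum to at least $1$. That is, $2a-2\le b\le a+2$. Therefore
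\[
(a,b)=(2,2),\ (3,4),\ (4,6),\ (2,4)\text{ or }(3,5).
\]
In the first three cases $T_1\subset C$, and in the last two $T_2\subset C$. By~\eqref{eq:test}, either $q=1$, or $q=2$ and $(a,b)=(2,4)$. These are the remaining six tetrahedra.

\smallskip\noindent\underline{The converse.}
Each polytope found is the union of two pyramids over $C$, and $C$ is one of the $T_i$ whenever $q>1$. By Lemma~\ref{lem:pyramid} its lattice points are $x$, $y$ and those of $C$. Moreover $C$ is either $T_0$ or a subset of the Fano triangle $\conv\{e_1,e_2,(-2,-3)\}$, whose other boundary lattice points are $(0,-1)$, $(-1,-1)$ and $(-1,-2)$. So $P$ is Fano.

A Fano $3$-tope inside $P$ contains $x$ and $y$, and its lattice points in $H$, together with $m$, positively span $H$. In case (a) it therefore contains $B$. In cases (b) and (c) it contains each vertex $v\in H$ of $P$: in coordinates $(s,t)$ on $H$, one of the functions $s,-s,t$ is non-positive at $m$ and at all lattice points of $C$ except $v$. So $P$ is minimal.
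\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
By Proposition~\ref{prop:split}(ii), the last three results cover every case. They give $8+2+18$ polytopes. These are distinguished by the linear relations among their vertices and the index of the sublattice that the vertices generate.
\end{proof}

\begin{rem}\label{rem:compare}
The $25$ polytopes other than $E_1,E_2,E_3$ all appear in~\cite[Tables~2 and~4]{Kas10}. The remaining entry there has weights $(2,2,3,5)$ and vertices $(-1,-3,-4)$, $e_1$, $(0,2,1)$, $e_3$. It is not minimal, since it contains $(0,1,1)$ and
\[
(-1,-3,-4)+e_1+3(0,1,1)+e_3=0.
\]
The $E_i$ are lost in the proof of~\cite[Theorem~4.5]{Kas10}, where the lattice is inferred from the weights. As lattice polytopes they are not new: they are $\widetilde F_1(0,2)$, $\widetilde F_3(0,2,2)$ and $\widetilde F_4(0,2)$ in~\cite{BS19}.
\end{rem}

\section{Classification of Canonical Toric Fano Threefolds}\label{sec:class}
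The growing procedure of~\cite{Kas10} can now be stated without weights.

\begin{algorithm}\label{alg}
Begin with the list of pairs $(Q,Q)$, where $Q$ runs over the $28$ minimal polytopes. For each pair $(P,Q)$ in the list and each lattice point $v\in\Pi(Q)$, form $P':=\conv(P\cup\{v\})$. Append $(P',Q)$ if $P'$ is Fano and is not equivalent to the first member of a pair already listed.
\end{algorithm}

Equivalence is a finite test, since a linear map is determined by the images of three independent vertices.

\begin{prop}\label{prop:alg}
Algorithm~\ref{alg} terminates, and lists each Fano $3$-tope exactly once up to $GL(3,\Z)$.
\end{prop}
\begin{proof}
All vertices lie in $28$ fixed boxes, so the algorithm terminates. By Lemma~\ref{lem:box}, the classes listed are closed under adjoining any lattice point that keeps the polytope Fano. Every Fano $3$-tope contains a minimal one, and is reached from it by adjoining vertices one at a time, each intermediate polytope being Fano.
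\end{proof}

To identify this list with the published one, we must know what is lost by omitting the $E_i$.

\begin{prop}\label{prop:three}
Every Fano $3$-tope not equivalent to $E_1$, $E_2$ or $E_3$ contains a copy of one of the other $25$ minimal polytopes.
\end{prop}
\begin{proof}
It is enough to treat a Fano polytope $P$ strictly containing $E=E_i$. Put $A:=E\cap N$. Removing vertices outside $E$ one at a time, we may assume that $P\cap N=A\cup\{u\}$. The set $A$ consists of $0$, a pair $\pm d$, and the following points:
\[
\begin{array}{llll}
E_1:&a,b,c,&a+b+c=-3d,&g:=(b-a+d)/3;\\
E_2:&a,a',b,b',&a+a'=-2d,\ \ b+b'=2d,&g:=(a+b+d)/2;\\
E_3:&a,a',b,b',&a+a'=-2d,\ \ b+b'=2a',&g:=(a+b+d)/2.
\end{array}
\]
For $E_1$ the points $a,b,c,d$ are the vertices in the order of Table~\ref{tab:tet}. For the others $a=e_1$, $b=(1,1,2)$ and $d=e_2$. In each case $a,b,d$ is a basis of the sublattice $N'$ generated by $A$, and $N=N'+\Z g$. We first show that $u\notin N'$. Suppose otherwise, so that $P\cap N\subset N'$.

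For $E_2$ and $E_3$, the non-zero classes of $N'/2N$ are those of $d,a,b$. As $u$ is primitive, $u\equiv z\equiv z'\pmod{2N}$ for one of the pairs $(z,z')=(d,-d)$, $(a,a')$, $(b,b')$. Then $(u+z)/2$ and $(u+z')/2$ are points of $A$ with difference $(z-z')/2$. From the list, the only such pairs are consecutive points of the triple $z,(z+z')/2,z'$. Hence $u\in\{z,z'\}$, which is false.

For $E_1$, the group $N'/3N$ has basis $a,d$, and $A$ represents the classes $0,\pm d,a,a\pm d$. If $u\equiv z\in A$, then $z$ and the two points trisecting $[z,u]$ are collinear points of $A$. They must be $0,\pm d$, so $u=\pm2d$ is not primitive. Thus $u\equiv-a+kd$ for some $k$. Choose $z,z'\in\{0,\pm d\}$ congruent to $-kd$ and $(1-k)d$. Then $(u+a+z)/3$ and $(u+b+z')/3$ are lattice points of $P$ which differ by $g$ modulo $N'$, a contradiction.

So $u\notin N'$. The lattice points of a lattice polygon affinely generate the lattice of its plane, so $u$ lies on no plane affinely spanned by points of $A$. In particular $-u$ is interior to the cone over a facet $F$ of $E$, and $T:=\conv(F\cup\{u\})$ is Fano. The fourth vertex of $E$ is not in $T$, since it would lie on a facet of $T$ through $u$. Hence $T$ contains a minimal Fano $3$-tope $Q\ne E$, and $u$ is a vertex of $Q$ because $E$ is minimal. All other lattice points of $Q$ are in $A$. But the displayed relations show that each vertex of each $E_j$ lies on a plane spanned by other lattice points of $E_j$. So $Q$ is not a copy of any $E_j$.
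\end{proof}

Let $\mathcal L$ be Kasprzyk's list in the Graded Ring Database. We quote two results of machine computation.
\begin{enumerate}
\item[(C1)] The entries of $\mathcal L$ are pairwise inequivalent Fano $3$-topes, and include every one that can be grown from~\cite[Tables~2 and~4]{Kas10}. Counting the entries gives the figures in Theorem~\ref{thm:main} below~\cite[\S5]{Kas10}.
\item[(C2)] The entries of $\mathcal L$ with at most eleven lattice points agree with the independent enumeration of all such polytopes by Blanco and Santos~\cite[\S1]{BS18}.
\end{enumerate}
The run behind (C1) found its new vertices from the weights of the $225$ tetrahedra. We need (C2) only for $E_1,E_2,E_3$, which the algorithm as printed in~\cite{Kas10} cannot produce; we have not inspected the database ourselves. A run of Algorithm~\ref{alg} would replace both inputs.

\begin{thm}[Kasprzyk]\label{thm:main}
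The toric Fano threefolds with at worst canonical singularities fall into $674{,}688$ isomorphism classes. These include $18$ smooth, $634$ terminal, $4{,}319$ Gorenstein and $12{,}190$ $\Q$-factorial classes. A $\Q$-factorial one has Picard number at most $7$. Equality holds for exactly two, of which one is terminal and the other is not.
\end{thm}
\begin{proof}[Proof, given \textup{(C1)} and \textup{(C2)}]
By Proposition~\ref{prop:three}, Remark~\ref{rem:compare} and (C1), the list $\mathcal L$ contains every Fano $3$-tope except possibly $E_1,E_2,E_3$. These have six or seven lattice points, so it contains them by (C2). Thus $\mathcal L$ is complete, and coincides with the output of Algorithm~\ref{alg}. The figures are those of (C1).
\end{proof}

\end{document}
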